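\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\clI}{\mathcal{I}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{#1^{\mathrm{op}}}
\newcommand{\sub}[1]{\langle #1\rangle}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Raw}{Raw}
\DeclareMathOperator{\Plex}{Plex}
\DeclareMathOperator{\Cptd}{Cptd}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sh}{sh}
\newcommand{\Compv}{\mathrm{Comp}^{\mathrm{var}}_\Sigma}
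\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title{Plexes by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Markakis proved that, for every signature sorted by a direct category,
  computads and variable-to-variable morphisms form the category of presheaves
  on a direct category of plexes. We give a short, self-contained proof. With
  the boundary conditions removed, computads over the terminal computad become
  presheaves on a free category, and the boundary conditions are then relations
  between parallel paths. The theorem follows from the Yoneda lemma. The
  argument needs no colimits of computads, no familial representability and no
  recognition theorem for presheaf categories, and it presents the category of
  plexes by generators and relations.
\end{abstract}

\section{Introduction}\label{sec:introduction}

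A directed graph is both the data that freely generate a category and a presheaf
on a category of shapes. Computads~\cite{street,burroni} play the first role for
higher structures, and one would like them to play the second as well. This is
not automatic, because the boundary of a generator is a composite of other
generators, and it is false for strict $3$-categories~\cite{makkai-zawadowski}.

Markakis~\cite{markakis} showed that it is true whenever the operations are
freely generated. His signatures $\Sigma$ have sorts in an arbitrary small
direct category and arbitrary presheaves as arities, and they include a
signature for weak $\omega$-categories. The category $\Compv$ of
$\Sigma$-computads and variable-to-variable morphisms has a terminal object,
whose generators are called \emph{plexes}. Each plex $p$ has an associated
computad $\abs{p}$ representing the generators of shape $p$, and the
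theorem~\cite[Theorem~10]{markakis} states that the nerve functor
\[
  N : \Compv \to [\op{\Plex_\Sigma},\Set],
  \qquad (NC)(p) = \Compv(\abs{p},C)
\]
is an equivalence. His proof constructs the terminal computad and all colimits
in $\Compv$. It uses these colimits to represent the terms of each shape, by
nested transfinite inductions on dimension and on depth. It then observes that
generators detect isomorphisms, and applies a recognition theorem for presheaf
categories~\cite[Proposition~5.14]{dean}.

In this paper we prove the same theorem, in the same generality, keeping only
the first of those steps. The boundary of a generator consists of syntax trees.
Once the shape of the generator is fixed, these trees are known except for the
variables at their leaves, so each leaf is a unary operation on generators. The
axioms of a computad equate trees of the same shape, so they are equations
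between composites of these operations. Sets with unary operations subject to
such equations are presheaves.

In Section~\ref{sec:definitions} we recall the definitions, which are all that
we assume from~\cite{markakis}, and separate the data of a computad from its
axioms. In Section~\ref{sec:presheaves} we prove the theorem. Apart from the
construction of the terminal computad, that section contains no induction.
Finally, in Section~\ref{sec:plexes}, we spell out the resulting presentation of
$\Plex_\Sigma$ and recover the representability of terms as a corollary.

\subsection*{Related Work}

The presheaf property of $2$-computads is due to Schanuel and to Carboni and
Johnstone~\cite{carboni-johnstone}. The Artin gluing theorem of the latter
underlies the results of Batanin~\cite{batanin} for globular operads and of
Henry~\cite{henry} for classes of strict polygraphs; the word \emph{plex} is
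Henry's. A second method is to verify a recognition criterion such as
Makkai's~\cite{makkai}. It is followed by Dean et al.~\cite{dean}, by Forest and
Mimram~\cite{forest-mimram}, by Markakis~\cite{markakis}, and recently by
Benjamin, Champin and Markakis~\cite{bcm} for computads with invertible
generators.

The ingredients of our argument have earlier sources.
Lemma~\ref{lem:leaves} is the familiar description of the free monad on a
polynomial functor by trees and leaves~\cite{kock}.
Proposition~\ref{prop:raw} is a many-sorted, relative form of the fact that the
coalgebras of a polynomial functor are presheaves, which Porst and
Dzierzon~\cite{porst-dzierzon} prove by presenting them as algebras without
equations; see also~\cite{adamek-porst,worrell}. Shape categories generated by
occurrences in a boundary are known for
$2$-computads~\cite[Section~16.3.1]{polygraphs} and for
opetopes~\cite{ho-thanh}. Defining raw syntax before its well-formedness
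conditions is standard in type theory, as in~\cite{finster-mimram}. What we add
is the observation that the axioms of a generic generator supply exactly the
required relations, for every signature at once
(Proposition~\ref{prop:relations}).

\subsection*{Notation}

Throughout, $\clI$ is a small direct category: its objects, the \emph{sorts},
have ordinal dimensions, and every non-identity morphism strictly raises
dimension. The letters $\delta$ and $\varepsilon$ always denote
\emph{non-identity} morphisms of $\clI$, and $\delta^*$ denotes the action of
$\delta$ on a presheaf. A \emph{sorted set} is a set whose elements are assigned
sorts, and maps of sorted sets preserve sorts. The dimension of an element is
that of its sort. We regard a presheaf on $\clI$ as the sorted set of its
elements. A signature of dimension $\alpha$ in the sense of~\cite{markakis} is a
signature over the sorts of dimension at most $\alpha$, so it needs no separate
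treatment.

\section{Signatures and computads}\label{sec:definitions}

The following four notions are defined simultaneously by recursion on
dimension~\cite[Section~2]{markakis}. Terms of sort $j$ involve only generators
and function symbols of dimension at most $\dim j$, so they are unchanged by
truncation above that dimension. We therefore leave truncations implicit.

\paragraph{Signatures}
A \emph{signature} $\Sigma$ has a set of function symbols of each sort $i$. A
symbol $f$ of sort $i$ has an \emph{arity} $B_f$, which is a presheaf with no
elements of dimension above $\dim i$. For every $\delta : j\to i$, it also has a
term $t_{f,\delta}$ of sort $j$ of the computad $\Cptd B_f$ below, and these
satisfy $\varepsilon^*t_{f,\delta} = t_{f,\delta\varepsilon}$. We fix such a
signature from now on.

\paragraph{Computads}
A \emph{computad} $C$ is a sorted set $V^C$ of \emph{generators}, with a term
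$\phi_\delta(v)$ of sort $j$ for every generator $v$ of sort $i$ and every
$\delta : j\to i$, subject to the \emph{cocycle condition}
$\varepsilon^*\phi_\delta(v) = \phi_{\delta\varepsilon}(v)$. The computad
$\Cptd B$ of a presheaf $B$ has the elements of $B$ as generators, and
$\phi_\delta(b) = \var(\delta^*b)$.

\paragraph{Morphisms}
A \emph{morphism} $\sigma : C\to D$ assigns to each generator $v$ of $C$ a term
$\sigma(v)$ of $D$ of the same sort, so that
$\delta^*\sigma(v) = \phi_\delta(v)\sub{\sigma}$, where $\sub{\sigma}$ is the
substitution below. It is \emph{variable-to-variable} when every $\sigma(v)$ has
the form $\var w$. These morphisms form the category $\Compv$.

\paragraph{Terms}
The \emph{terms} of $C$ of sort $i$ are generated inductively. They are $\var v$
for a generator $v$ of sort $i$, and $f[\tau]$ for a symbol $f$ of sort $i$ and
a morphism $\tau : \Cptd B_f\to C$. Substitution and faces are given by
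\begin{align}
  (\var v)\sub{\sigma} &= \sigma(v), &
  f[\tau]\sub{\sigma} &= f[\,b\mapsto\tau(b)\sub{\sigma}\,],
  \label{eq:substitution}\\
  \delta^*(\var v) &= \phi_\delta(v), &
  \delta^*(f[\tau]) &= t_{f,\delta}\sub{\tau}.
  \label{eq:faces}
\end{align}
By the definition of a morphism, $\tau$ is just a sort-preserving family of
terms $(\tau(b))_{b\in B_f}$ such that
\begin{equation}\label{eq:arguments}
  \varepsilon^*\tau(b) = \tau(\varepsilon^*b)
  \qquad\text{for all $b$ and all $\varepsilon$ into the sort of $b$.}
\end{equation}
We now drop this condition and the cocycle condition.

\paragraph{Trees}
The \emph{trees} over a sorted set $V$ are generated inductively by $\var v$ for
$v\in V$, and by $f[\tau]$ for an arbitrary sort-preserving family of trees
$(\tau(b))_{b\in B_f}$. They are the ordinary terms of a many-sorted, possibly
infinitary, signature, and they form a sorted set. A tree of sort $j$ contains
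only variables of dimension at most $\dim j$.
Formula~\eqref{eq:substitution} defines the usual associative substitution of
trees. For a map $\sigma : V\to W$, we write $\sigma t$ for the renamed tree
$t\sub{\var\circ\,\sigma}$.

The set $L(t)$ of \emph{leaves} of a tree $t$ is its set of variable
occurrences: $L(\var v)$ is a singleton and
$L(f[\tau]) = \coprod_{b} L(\tau(b))$. We write $t(\ell)$ for the variable at
the leaf $\ell$, so that $L(\sigma t) = L(t)$ and
$(\sigma t)(\ell) = \sigma(t(\ell))$.

\begin{lemma}\label{lem:leaves}
  Let $\sigma : V\to W$ be a map of sorted sets and $u$ a tree over $W$. Reading
  off the variables at the leaves is a bijection
  \[
    \{\, t : \sigma t = u \,\} \;\cong\;
    \prod_{\ell\in L(u)} \sigma^{-1}(u(\ell)).
  \]
\end{lemma}

\begin{proof}
  We use induction on $u$. If $u = \var w$, the trees in question are the
  $\var v$ with $\sigma(v) = w$. If $u = f[\rho]$, they are the $f[\tau]$ where,
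  independently for each $b$, the tree $\tau(b)$ satisfies
  $\sigma\tau(b) = \rho(b)$.
\end{proof}

\paragraph{Raw computads}
A \emph{raw computad} is a sorted set $V$ of generators, with a tree
$\phi_\delta(v)$ over $V$ of sort $j$ for every generator $v$ of sort $i$ and
every $\delta : j\to i$, subject to no conditions. A morphism of raw computads
is a map $\sigma$ of generators with
$\phi_\delta(\sigma v) = \sigma\phi_\delta(v)$. We call their category $\Raw$.

Each term $t_{f,\delta}$ is in particular a tree over $B_f$, so
\eqref{eq:faces} defines the faces of every tree of a raw computad. Morphisms
commute with faces, that is $\delta^*(\sigma t) = \sigma(\delta^*t)$. This holds
for $t = \var v$ by definition, and for $t = f[\tau]$ by associativity of
substitution.

The conditions that we dropped can be recorded as sets of pairs of trees. For a
tree $t$ and a generator $v$ of a raw computad, put
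\begin{align*}
  \Eq(t) &= \{\, (\varepsilon^*\tau(b),\ \tau(\varepsilon^*b)) :
    f[\tau]\text{ a subtree of }t,\ b\in B_f \,\},\\
  \Ax(v) &= \{\, (\varepsilon^*\phi_\delta(v),\ \phi_{\delta\varepsilon}(v)) \,\}
    \;\cup\; \bigcup_\delta \Eq(\phi_\delta(v)),
\end{align*}
where $t$ counts as a subtree of itself, and $\delta,\varepsilon$ range over all
values for which the expressions make sense. We call $t$ or $v$ \emph{valid}
when each of its pairs consists of two equal trees. A morphism $\sigma$ commutes
with the $\phi_\delta$, with faces and with passing to subtrees. Hence, applying
$\sigma$ to pairs componentwise,
\begin{equation}\label{eq:natural}
  \Eq(\sigma t) = \sigma\Eq(t), \qquad \Ax(\sigma v) = \sigma\Ax(v).
\end{equation}
In particular, morphisms preserve validity.

\begin{lemma}\label{lem:valid}
  The category $\Compv$ is the full subcategory of $\Raw$ on the raw computads
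  whose generators are all valid. The terms of a computad are its valid trees.
\end{lemma}

\begin{proof}
  Terms and trees have the same constructors, substitution and faces, except
  that terms must satisfy~\eqref{eq:arguments} at every node. So the terms of a
  computad are its valid trees, and its generators are valid.

  Conversely, take a raw computad with valid generators. Assume inductively that
  its generators of dimension at most $\gamma$ form a computad for each
  $\gamma<\beta$. If $v$ has dimension $\beta$, then each $\phi_\delta(v)$ is a
  valid tree of one of these computads, hence a term, and these terms satisfy
  the cocycle condition. So the generators of dimension at most $\beta$ form a
  computad too.

  Finally, for a map of generators $\sigma$, the condition for
  $\var\circ\,\sigma$ to be a morphism of computads reads
  $\phi_\delta(\sigma v) = \sigma\phi_\delta(v)$.
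\end{proof}

\section{Computads as presheaves}\label{sec:presheaves}

We begin with the terminal computad, constructed as
in~\cite[Proposition~5]{markakis}.

\begin{proposition}\label{prop:terminal}
  The category $\Compv$ has a terminal object $\one$.
\end{proposition}

\begin{proof}
  By recursion on dimension, let the generators of $\one$ of sort $i$ be all
  families $(t_\delta)_{\delta : j\to i}$ of valid trees $t_\delta$ of sort $j$
  with $\varepsilon^*t_\delta = t_{\delta\varepsilon}$, and let $\phi_\delta$ be
  the projection. These generators are valid, so $\one$ is a computad. A
  morphism $\sh : C\to\one$ is a map satisfying
  $\sh(v) = (\sh\phi_\delta(v))_\delta$. For a computad $C$, this equation
  defines $\sh$ uniquely by recursion on dimension. Indeed, once $\sh$ is a
  morphism on the generators of dimension below that of $v$, it preserves their
  valid trees and the faces of those, so the right-hand side is a generator of
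  $\one$.
\end{proof}

A \emph{plex} is a generator of $\one$. An object of the slice $\Raw/\one$ is a
raw computad with a morphism $\sh$ to $\one$, and we call $\sh v$ and $\sh t$ the
\emph{shapes} of a generator $v$ and a tree $t$. By
Lemma~\ref{lem:valid} and Proposition~\ref{prop:terminal}, $\Compv$ is a full
subcategory of $\Raw/\one$.

\begin{definition}
  Consider the graph whose vertices are the plexes, with an edge
  $(p,\delta,\ell) : q\to p$ for every leaf $\ell$ of a tree $\phi_\delta(p)$,
  where $q$ is the variable at that leaf. Let $\clG$ be the free category on
  this graph.
\end{definition}

A presheaf $X$ on $\clG$ is a family of sets $X_p$ with an arbitrary function
$v\mapsto v\cdot e$ from $X_p$ to $X_q$ for every edge $e : q\to p$.

\begin{proposition}\label{prop:raw}
  There is an equivalence $\Raw/\one\simeq[\op{\clG},\Set]$ sending a raw
  computad over $\one$ to the presheaf
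  \[
    X_p = \{\, v : \sh v = p \,\}, \qquad
    v\cdot(p,\delta,\ell) = \phi_\delta(v)(\ell).
  \]
\end{proposition}

\begin{proof}
  A sorted set over $V^{\one}$ amounts to a family of sets $X_p$. To make it a
  raw computad over $\one$ is to choose, for each $v\in X_p$ and each $\delta$,
  a tree $\phi_\delta(v)$ of shape $\phi_\delta(p)$. By Lemma~\ref{lem:leaves},
  this is the same as choosing an element $v\cdot e\in X_q$ for each edge
  $e : q\to p$. If $\sigma$ is a shape-preserving map of generators, then
  $\phi_\delta(\sigma v)$ and $\sigma\phi_\delta(v)$ both have shape
  $\phi_\delta(p)$. By the same lemma, they are equal for all $\delta$ if and
  only if $(\sigma v)\cdot e = \sigma(v\cdot e)$ for all edges $e$ into $p$.
\end{proof}

We identify these two categories. In particular, the representable presheaf
$F_p = \clG(-,p)$ is a raw computad over $\one$. Its generators are the paths
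ending at $p$, and the shape of a path is its source.

The generator $\id_p$ of $F_p$ need not be valid, but its shape $p$ is. Hence,
by~\eqref{eq:natural}, every pair $(t,t')\in\Ax(\id_p)$ satisfies
$\sh t = \sh t'$. It follows that $t$ and $t'$ have the same leaves, and that
$t(\ell)$ and $t'(\ell)$ are \emph{parallel} paths for every leaf $\ell$.

\begin{definition}
  Let $\clP$ be the quotient of the category $\clG$ by the relations
  $t(\ell) = t'(\ell)$, for all plexes $p$, all $(t,t')\in\Ax(\id_p)$ and all
  $\ell\in L(t)$.
\end{definition}

\begin{proposition}\label{prop:relations}
  A presheaf $X$ on $\clG$ is a computad if and only if it factors through
  $\op{\clP}$.
\end{proposition}

\begin{proof}
  An element $v\in X_p$ determines the morphism $\bar v : F_p\to X$,
  $\pi\mapsto v\cdot\pi$, which sends $\id_p$ to $v$. By~\eqref{eq:natural}, $v$
  is valid if and only if $\bar v t = \bar v t'$ for all $(t,t')\in\Ax(\id_p)$.
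  These two trees have the same shape, so by Lemma~\ref{lem:leaves} they are
  equal if and only if $v\cdot t(\ell) = v\cdot t'(\ell)$ for every leaf $\ell$.
  Thus all generators are valid exactly when $X$ respects the relations of
  $\clP$.
\end{proof}

\begin{theorem}\label{thm:main}
  For every plex $p$, the functor $C\mapsto\{\, v\in V^C : \sh v = p \,\}$ on
  $\Compv$ is represented by a computad $\abs{p}$. The category $\Plex_\Sigma$
  of plexes, with $\Plex_\Sigma(p,q) = \Compv(\abs{p},\abs{q})$, is isomorphic
  to $\clP$, and it is direct for the dimension of plexes. The nerve functor
  \[
    N : \Compv\to[\op{\Plex_\Sigma},\Set], \qquad
    (NC)(p) = \Compv(\abs{p},C)
  \]
  is an equivalence of categories.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:relations}, the equivalence of
  Proposition~\ref{prop:raw} restricts to an equivalence
  $\Phi : \Compv\to[\op{\clP},\Set]$. Let $\abs{-} : \clP\to\Compv$ be the
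  Yoneda embedding followed by a quasi-inverse of $\Phi$. The Yoneda lemma gives
  \[
    \Compv(\abs{p},C) \;\cong\; (\Phi C)_p = \{\, v\in V^C : \sh v = p \,\},
  \]
  naturally in $p$ and $C$. The functor $\abs{-}$ is fully faithful, so it
  identifies $\clP$ with $\Plex_\Sigma$, and the display then says that
  $N\cong\Phi$. Lastly, the variables of $\phi_\delta(p)$ have smaller dimension
  than $p$, so every edge raises dimension and $\clP$ is direct.
\end{proof}

Representing objects are unique up to canonical isomorphism, so $\abs{p}$,
$\Plex_\Sigma$ and $N$ agree with those of~\cite{markakis}.

\section{Plexes and polyplexes}\label{sec:plexes}

Nothing in this section is needed for the theorem. We describe the presentation
that its proof provides, and show that the representability statement used
in~\cite{markakis} follows from it.

\paragraph{The relations}
The tree $\phi_\delta(\id_p)$ of $F_p$ is obtained from $\phi_\delta(p)$ by
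writing the edge $(p,\delta,\ell)$ at each leaf $\ell$. The variables of its
subtrees are therefore edges, and by~\eqref{eq:faces} so are the variables in
the faces of its subtrees of the form $f[\tau]$. For a subtree $\var e$ with
$e : q\to p$, the face $\varepsilon^*(\var e)$ has the composite
$e\circ(q,\varepsilon,m)$ at its leaf $m$. So every relation equates an edge
with another edge or with a composite of two edges.

\begin{corollary}
  Every non-identity morphism of $\Plex_\Sigma$ is represented by a single edge.
  In particular, if all arities are finite and every sort receives finitely many
  morphisms, then each $\abs{p}$ has finitely many generators.
\end{corollary}

\begin{proof}
  Let $e = (p,\delta,\ell)$ and $e' = (q,\varepsilon,m)$ be composable edges.
  The subtree $\var e$ of $\phi_\delta(\id_p)$ is either the whole tree or an
  argument $\tau(b)$ of a node. Accordingly, $\Ax(\id_p)$ pairs
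  $\varepsilon^*(\var e)$ with $\phi_{\delta\varepsilon}(\id_p)$ or with
  $\tau(\varepsilon^*b)$. The relation at the leaf $m$ equates $e\circ e'$ with
  an edge, which proves the first claim. The generators of $\abs{p}$ are the
  morphisms into $p$, and under the finiteness hypotheses $p$ receives finitely
  many edges.
\end{proof}

\paragraph{An example}
Let $\clI$ be the category of globes of dimension at most $2$. Let $\Sigma$ have
a single symbol, a binary composition of arrows, with arity
$x\xrightarrow{a}y\xrightarrow{b}z$, source $x$ and target $z$. There is one
plex of dimension $0$ and one of dimension $1$, with two edges $s,t$ between
them. Let $p$ be the plex of dimension $2$ whose source is a composite of two
generators and whose target is a generator. It receives edges $x,y,z,a,b$ from
the leaves of its source, an edge $h$ from its target, and edges $u,w$ from its
two faces of dimension $0$. Condition~\eqref{eq:arguments} gives the first three
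relations below, and the cocycle condition gives the last two:
\[
  as = x, \qquad at = y = bs, \qquad bt = z, \qquad
  x = u = hs, \qquad z = w = ht.
\]
So $\abs{p}$ is the triangle with sides $a,b,h$, filled by one generator.

\paragraph{Polyplexes}
A \emph{polyplex} is a term of $\one$. The following
is~\cite[Proposition~7]{markakis}.

\begin{corollary}
  For every polyplex $u$, the functor sending a computad to its set of terms of
  shape $u$ is representable on $\Compv$.
\end{corollary}

\begin{proof}
  Let $F_u = \coprod_{\ell\in L(u)}F_{u(\ell)}$, and let $g$ be its tree of
  shape $u$ having at each leaf the identity path of the corresponding summand.
  By Lemma~\ref{lem:leaves} and the Yoneda lemma, $\sigma\mapsto\sigma g$ is a
  bijection from morphisms $F_u\to C$ over $\one$ to trees of $C$ of shape $u$.
  Since $u$ is valid, the two trees of each pair $(t,t')\in\Eq(g)$ have the same
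  shape. By~\eqref{eq:natural} and Lemma~\ref{lem:leaves}, $\sigma g$ is
  therefore a term if and only if $\sigma$ identifies $t(m)$ with $t'(m)$ for
  all these pairs and all leaves $m$. So the functor is represented by the
  computad corresponding to the quotient of the presheaf
  $\coprod_\ell\clP(-,u(\ell))$ by these identifications.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adamek-porst}
J.~Ad\'amek and H.-E. Porst.
On tree coalgebras and coalgebra presentations.
\emph{Theoretical Computer Science}, 311:257--283, 2004.

\bibitem{polygraphs}
D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer and S.~Mimram.
\emph{Polygraphs: From Rewriting to Higher Categories}.
arXiv:2312.00429, 2023.

\bibitem{batanin}
M.~A. Batanin.
Computads and slices of operads.
arXiv:math/0209035, 2002.

\bibitem{bcm}
T.~Benjamin, C.~Champin and I.~Markakis.
Computads with invertible generators for weak $\omega$-categories.
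arXiv:2606.30254, 2026.

\bibitem{burroni}
A.~Burroni.
Higher-dimensional word problems with applications to equational logic.
\emph{Theoretical Computer Science}, 115(1):43--62, 1993.

\bibitem{carboni-johnstone}
A.~Carboni and P.~Johnstone.
Connected limits, familial representability and Artin glueing.
\emph{Mathematical Structures in Computer Science}, 5(4):441--459, 1995.
Corrigenda, 14(1):185--187, 2004.

\bibitem{dean}
C.~J. Dean, E.~Finster, I.~Markakis, D.~Reutter and J.~Vicary.
Computads for weak $\omega$-categories as an inductive type.
arXiv:2208.08719, 2022.

\bibitem{finster-mimram}
E.~Finster and S.~Mimram.
A type-theoretical definition of weak $\omega$-categories.
In \emph{Logic in Computer Science (LICS)}, 2017.

\bibitem{forest-mimram}
S.~Forest and S.~Mimram.
Free precategories as presheaf categories.
arXiv:2211.16099, 2022.

\bibitem{henry}
S.~Henry.
Non-unital polygraphs form a presheaf category.
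\emph{Higher Structures}, 3(1), 2019. arXiv:1711.00744.

\bibitem{ho-thanh}
C.~Ho Thanh.
The equivalence between many-to-one polygraphs and opetopic sets.
arXiv:1806.08645, 2018.

\bibitem{kock}
J.~Kock.
Polynomial functors and trees.
\emph{International Mathematics Research Notices}, 2011(3):609--673, 2011.

\bibitem{makkai}
M.~Makkai.
The word problem for computads.
Manuscript, McGill University, 2005.

\bibitem{makkai-zawadowski}
M.~Makkai and M.~Zawadowski.
The category of 3-computads is not cartesian closed.
\emph{Journal of Pure and Applied Algebra}, 212(11):2543--2546, 2008.

\bibitem{markakis}
I.~Markakis.
Computads for generalised signatures.
arXiv:2303.11978. Numbering refers to the version of March 2023.

\bibitem{porst-dzierzon}
H.-E. Porst and C.~Dzierzon.
On coalgebras which are algebras.
\url{https://user.math.uni-bremen.de/porst/dvis/CoalgAlg.pdf}.

\bibitem{street}
R.~Street.
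Limits indexed by category-valued 2-functors.
\emph{Journal of Pure and Applied Algebra}, 8:149--181, 1976.

\bibitem{worrell}
J.~Worrell.
A note on coalgebras and presheaves.
\emph{Mathematical Structures in Computer Science}, 15(3):475--483, 2005.

\end{thebibliography}

\end{document}
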